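# Online directed spanners without junction trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorescu, Lin and Quanrud gave an $\tilde O(k^{1/2+\delta})$-competitive online algorithm for directed pairwise spanners with $k$ requests and unit edge lengths. We give a short, self-contained proof consisting of two elementary lemmas. It uses no junction trees, height reduction, label cover or linear programming. It also works for arbitrary nonnegative lengths, and so improves their $\tilde O(n^{4/5})$ ratio for that case to $O(n^{2/3+\varepsilon})$.

## 1. Introduction

We are given a simple directed graph $G=(V,E)$ with $n\ge2$ vertices and nonnegative rational edge lengths $\ell$. Requests $(s_i,t_i,d_i)$, $i=1,\dots,k$, arrive one at a time, and $k$ is unknown. The pairs $(s_i,t_i)$ are distinct, $s_i\ne t_i$, and $\operatorname{dist}_G(s_i,t_i)\le d_i<\infty$.

We must *serve* each request on arrival by irrevocably buying edges, so that the bought graph contains an $s_i$–$t_i$ path of length at most $d_i$. Let $\mathrm{OPT}$ be the least number of edges that serve all requests. An algorithm is *$R$-competitive* if, on every fixed request sequence, it buys at most $R\cdot\mathrm{OPT}$ edges in expectation. Our algorithms serve every request with probability one. Directed Steiner forest is the special case in which all lengths are zero.

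### Previous results

Grigorescu, Lin and Quanrud [1, Theorems 1.1–1.4] gave randomized polynomial-time algorithms with these ratios:

- $\tilde O(k^{1/2+\delta})$ for unit lengths, which is their central theorem;
- $\tilde O(n^{4/5})$ for arbitrary lengths;
- $\tilde O(n^{2/3+\varepsilon})$ for unit lengths, and for unit-cost directed Steiner forest.

Their proof of the first bound has six steps.

1. Approximate the optimum by junction trees, following Chekuri, Even, Gupta and Segev [2].
2. Encode distances in layered graphs, following Chlamtáč, Dinitz, Kortsarz and Laekhanukit [3].
3. Apply height reduction to obtain an ordered Steiner label cover instance.
4. Convert its LP to a covering LP, and solve that online with a separation oracle.
5. Prune the labels at their medians, as in [3].
6. Call the online group Steiner forest algorithm of Chakrabarty, Ene, Krishnaswamy and Panigrahi [4], which calls the online group Steiner tree algorithm of Alon, Awerbuch, Azar, Buchbinder and Naor [5].

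Grigorescu, Kumar and Lin extended this proof to arbitrary edge costs and polynomially bounded positive integer lengths [6]. Offline, they also handled well-conditioned rational lengths, at the price of slightly violating the distance bounds [7].

Without distance bounds, the ratio $\tilde O(k^{1/2+\delta})$ is due to [2] offline and [4] online. Feldman, Kortsarz and Nutov [8] gave a simpler offline algorithm, which still uses a form of junction tree. For online unit-cost directed Steiner forest, Bodwin and Le [9] obtained $O(n^{3/5+\varepsilon})$, a bound that we do not recover. Hoppenworth, Long, Mahabadi and Tarnawski [10] proved an unconditional lower bound of $\exp(\Omega(\sqrt{\log n}))$.

### What is new

Our main contribution is a simpler proof of the central theorem of [1], in the following stronger form.

**Theorem 1.** *For arbitrary nonnegative lengths and every fixed $\delta>0$, there is a randomized polynomial-time $O(k^{1/2+\delta}\log^2 n)$-competitive algorithm.*

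The idea is a recursion. Suppose the optimum has $B$ vertices, and pick $w$ of them at random as hubs. Every long optimal path meets a hub within about $B/w$ edges of each end. Pay about $kB/w$ for these ends and for the short paths. It remains to connect at most $w^2$ pairs of hubs, which is an instance of the same problem. For $w$ slightly below $\sqrt k$, the payment is slightly above $\sqrt k\,B$ and the number of pairs shrinks.

Lemma 4 uses this recursion to reduce the problem directly to group Steiner tree on one tree of constant depth. This replaces all six steps above except the innermost call to [5]. Lemma 5 proves the needed case of that result from scratch. Neither $k$ nor $\mathrm{OPT}$ has to be guessed. The tree has size $n^{O(\log(1/\delta))}$ for $\delta\le1/2$, whereas the forest in [1] has size $n^{O(1/\delta)}$.

Sections 2–4 contain the whole proof of Theorem 1. Sections 5 and 6 derive two consequences.

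**Theorem 2.** *For arbitrary nonnegative lengths and every fixed $\varepsilon>0$, there is a randomized polynomial-time $O(n^{2/3+\varepsilon})$-competitive algorithm.*

**Corollary 3.** *If edges also have arbitrary nonnegative rational costs, and we minimize total cost, then Theorem 1 holds with ratio $O(k^{1/2+\delta}\log^3 n)$.*

Theorems 1 and 2 imply all of Theorems 1.1–1.4 of [1]. To our knowledge, all three statements are new for arbitrary lengths with exact distance bounds.

### Ideas from earlier work

The first two levels of our tree resemble the "bunches" in the $\tilde O(k^{2/3})$-approximation of Charikar et al. [11], and our construction can be seen as nesting them. Listing all short sequences of choices in a tree is standard; see [2]. Hitting long paths with random vertices is also standard; see Ullman and Yannakakis [12].

Lemma 5 is a bounded-depth version of a result of [5]. It uses their idea of increasing weights on cuts, and the random subtree of Garg, Konjevod and Ravi [13]. We choose the cut from the success probabilities themselves, which avoids flows and correlation inequalities.

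Section 5 follows the case split of [1]. It uses the thick/thin method, and the counting of cuts by shortest-path trees, as in Berman et al. [14].

## 2. A tree of walks

For $u,v\in V$ and $L\in\{1,\dots,n\}$, let $\pi_L(u,v)$ be a shortest $u$–$v$ walk in $G$ among those with at most $L$ edges, if one exists. A single vertex counts as a walk. The Bellman–Ford algorithm computes all these walks.

We define a rooted tree $T_h$ of depth at most $h$, in which each non-root node carries a walk. For every triple $(u,v,L)$:

- the root has a child with walk $\pi_L(u,v)$;
- each non-root node of depth less than $h$, whose walk $P$ goes from $u'$ to $v'$, has a child with the concatenated walk
$$\pi_L(u,u')\;P\;\pi_L(v',v).$$

In both cases we call this the child $(u,v,L)$ and give it cost $2L$. We omit it if a required walk does not exist. Note that $T_{h-1}\subseteq T_h$, and that $T_h$ does not depend on the requests.

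A *subtree* always means a connected set of nodes containing the root. Its cost $c(S)$ is the sum of the costs of its non-root nodes. A node of cost $2L$ adds at most $2L$ edges to its parent's walk. Hence
$$\text{the walks of a subtree $S$ together use at most $c(S)$ edges of $G$.}\tag{1}$$

Put $\alpha_h=2^{h-1}/(2^h-1)$, giving the sequence $1,\frac23,\frac47,\frac8{15},\dots$. Then $\frac12<\alpha_h\le\frac12+2^{-h}$, and for $h\ge 2$,
$$2(1-\alpha_h)\,\alpha_{h-1}=\alpha_h.\tag{2}$$

**Lemma 4.** *Let $H$ be a subgraph of $G$ with $B$ vertices. Let $D\subseteq V(H)^2$ be a set of $k\ge1$ pairs $(u,v)$ with $\operatorname{dist}_H(u,v)<\infty$, where $u=v$ is allowed. Then $T_h$ has a subtree of cost at most*
$$4hB\,k^{\alpha_h}\ln(6k)$$
*that contains, for each $(u,v)\in D$, a node with a $u$–$v$ walk of length at most $\operatorname{dist}_H(u,v)$.*

*Proof.* Fix a shortest simple path in $H$ for each pair in $D$. We use induction on $h$. For $h=1$, take the child $(u,v,B)$ of the root for each pair $(u,v)$. This costs $2Bk$.

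For $h\ge2$, set
$$w=\lfloor k^{1-\alpha_h}\rfloor,\qquad L=\lceil (B/w)\ln(2k)\rceil .$$
Call a pair *long* if its path has at least $L$ vertices, and *short* otherwise. If there is a long pair, then $L\le B\le n$.

Draw $w$ vertices of $H$ independently and uniformly, and call them *hubs*. A given set of $L$ vertices of $H$ contains no hub with probability
$$(1-L/B)^w<e^{-wL/B}\le 1/(2k).$$
By a union bound, we can fix the hubs so that the path of every long pair has a hub among its first $L$ vertices and among its last $L$ vertices.

For a long pair $(u,v)$, let $u'$ and $v'$ be the first and last hubs on its path. Let $D'$ be the set of all these pairs $(u',v')$. Then $|D'|\le w^2\le k$, and (2) gives $|D'|^{\alpha_{h-1}}\le k^{\alpha_h}$. By induction, $T_{h-1}$ has a subtree for $D'$ of cost at most $4(h-1)Bk^{\alpha_h}\ln(6k)$. If $D'$ is empty, take just the root.

Extend this subtree by one node for each $(u,v)\in D$.

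- If the pair is short, add the child $(u,v,\min\{L,n\})$ of the root.
- If the pair is long, add the child $(u,v,L)$ of the node for $(u',v')$. The vertices $u'$ and $v'$ cut the fixed $u$–$v$ path into three pieces, and the outer two have fewer than $L$ edges each. So the three pieces of the child's walk exist, and each is no longer than the corresponding piece of the path.

In both cases the new walk has length at most $\operatorname{dist}_H(u,v)$.

Since $D\subseteq V(H)^2$, we have $w\le\sqrt k\le B$. Therefore $L\le (B/w)(\ln(2k)+1)\le(B/w)\ln(6k)$. Also $w\ge k^{1-\alpha_h}/2$. The added nodes thus cost at most
$$2kL\le 4Bk^{\alpha_h}\ln(6k).\qquad\blacksquare$$

## 3. Buying a subtree online

**Lemma 5.** *Let $T$ be a rooted tree of depth at most $h$ whose non-root nodes $a$ have positive integer costs $c(a)$. Put $J=\lceil\log_2(2c(T))\rceil$. Nonempty sets $X_1,\dots,X_k$ of non-root nodes arrive online, and we must grow a subtree that meets each set on arrival. Let $c^*$ be the least cost of a subtree meeting all the sets. There is a randomized algorithm, with running time polynomial in $c(T)$ and $k$, whose expected cost is*
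$$O\big(h\,2^hJ^2\log(2k)\big)\,c^*.$$

*Proof.* Each node $a$ has a weight $x(a)$. The root $r$ has weight $1$, and all other weights start at $2^{-J}$. Weights change only by doubling. We will maintain
$$p(a):=x(a)/x(\text{parent of }a)\le1\qquad\text{for all }a\ne r.$$

Imagine that each non-root node $a$ is *open* independently with probability $p(a)$. Call a downward path open if all its nodes after the first are open. For the current set $X$, let $g(a)$ be the probability that there is an open path from $a$ to $X$. Thus $g(a)=1$ for $a\in X$, and otherwise
$$g(a)=1-\prod_{b\text{ child of }a}\big(1-p(b)g(b)\big).\tag{3}$$
Call $a$ *good* if $g(a)\ge1/2$, and *bad* otherwise.

The algorithm keeps independent *trials* of this experiment. In trial $j$, each non-root node $a$ has an independent threshold $\theta_j(a)$, uniform in $\{1,\dots,2^J\}/2^J$. The threshold is drawn when first needed and never changes. The node is open in trial $j$ whenever $\theta_j(a)\le p(a)$.

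**Algorithm.** When $X=X_i$ arrives:

1. While the root is bad, perform the following *round*. Let $C$ be the set of good nodes whose proper ancestors are all bad. Give one token to each node of $C$. Each node $a$ that now holds $c(a)$ tokens discards them and doubles $x(a)$. Recompute $g$.
2. If one of the first $\lceil\log_2(i+1)\rceil$ trials has an open path from $r$ to $X$, buy one such path. Otherwise buy a cheapest path from $r$ to $X$.

Tokens and weights carry over from one set to the next. Step 1 never looks at the trials, so the weights evolve deterministically.

**(a) The invariant $p\le1$ holds.** Let $b\in C$ have parent $a$. Then $p(b)g(b)\le g(a)<1/2\le g(b)$, so $p(b)<1$. Weights are powers of two, so $x(b)\le x(a)/2$, and doubling $x(b)$ is safe. In particular, a node of weight $1$ never receives a token. Each node $b$ therefore doubles at most $J$ times and receives at most $Jc(b)$ tokens.

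**(b) There are at most $Jc^*$ rounds in total.** Fix an optimal subtree. In any round, it contains a path from the bad root to a good node in $X$. The first good node on this path receives a token. By (a), the optimal subtree receives at most $Jc^*$ tokens altogether.

**(c) In every round, $\sum_{b\in C}x(b)\le2^h$.** Let $a$ be bad and let $b$ be a child of $a$. By independence, the probability that $a$ has an open path to $X$ through $b$, and through no other child, is at least
$$p(b)g(b)\,(1-g(a))\ge p(b)g(b)/2.$$
These events are disjoint for different $b$, so their probabilities sum to at most $g(a)$. Multiplying by $2x(a)$ gives
$$\sum_{b\text{ child of }a}x(b)g(b)\le 2\,x(a)g(a).$$
Hence, at every bad node, $\phi(a)=2^{-\operatorname{depth}(a)}x(a)g(a)$ is at least the sum of $\phi$ over the children. All proper ancestors of nodes in $C$ are bad. Applying the inequality from the root down to $C$ yields
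$$2^{-h-1}\sum_{b\in C}x(b)\le\sum_{b\in C}\phi(b)\le\phi(r)<\tfrac12 .$$

**(d) The expected cost.** Give each token a value equal to the weight of its recipient at the moment it is received. Doubling $x(a)$ raises $c(a)x(a)$ by exactly the value of the discarded tokens. Initially $\sum_{a\ne r}c(a)x(a)\le1$. So, by (b) and (c), the final weights $\bar x$ satisfy
$$\sum_{a\ne r}c(a)\bar x(a)\le1+2^hJc^*.\tag{4}$$

Fix a trial and a node $a\neq r$. For fixed weights, the path from $r$ to $a$ is open with probability $x(a)\le\bar x(a)$, because the product of the $p$'s telescopes. The weights on this path change at most $hJ$ times. By a union bound, the path is *ever* open with probability at most $(hJ+1)\bar x(a)$. By (4), the purchases made through trials have expected cost at most
$$\lceil\log_2(k+1)\rceil\,(hJ+1)\,(1+2^hJc^*).$$

After Step 1 the root is good. So all the trials used for $X_i$ fail with probability at most $1/(i+1)$, and in that case we pay at most $c^*$. This adds at most $c^*\ln(k+1)$ to the expected cost. Since $c^*\ge1$, the claimed bound follows.

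Finally, there are at most $Jc(T)$ rounds. Each $g(a)$ is a multiple of $2^{-J|T|}$ and can be computed exactly from (3). So the running time is polynomial. $\blacksquare$

## 4. Proof of Theorem 1

Take the least $h\ge1$ with $2^{-h}\le\delta/2$, and run the algorithm of Lemma 5 on $T_h$. On request $(s_i,t_i,d_i)$, give it the set
$$X_i=\{\text{nodes whose walk goes from $s_i$ to $t_i$ and has length at most $d_i$}\}.$$
This set is nonempty, since it contains the child $(s_i,t_i,n)$ of the root. Whenever a node is bought, buy the edges of its walk. This serves every request. By (1), the number of edges bought is at most the cost of the subtree bought.

Let $H$ be an optimal solution with its isolated vertices removed. It has at most $2\,\mathrm{OPT}$ vertices, and $\operatorname{dist}_H(s_i,t_i)\le d_i$ for all $i$. The subtree given by Lemma 4 therefore meets every $X_i$, and
$$c^*\le 8h\,k^{\alpha_h}\ln(6k)\,\mathrm{OPT}.$$

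Each node of $T_h$ has at most $n^3$ children and costs at most $2n$. So $c(T_h)=n^{O(h)}$ and $J=O(h\log n)$, and the algorithm runs in polynomial time. By Lemma 5, its competitive ratio is
$$O\big(h^4\,2^h\,k^{\alpha_h}\log^2(2k)\,\log^2 n\big).$$
Since $h$ is constant and $\alpha_h\le\frac12+\frac\delta2$, this is $O(k^{1/2+\delta}\log^2n)$. $\blacksquare$

*Remark.* The constant in the last display is absolute. As $k\le n^2$, taking $h=\lceil\log_2\log_2(2n)\rceil$ gives ratio $\sqrt k\,\operatorname{polylog}n$ with $n^{O(\log\log n)}$ arithmetic operations.

## 5. Proof of Theorem 2

Let $\tau=\lceil n^{2/3}\rceil$. Serve the first $\tau^2$ requests using Theorem 1 with $\delta=\varepsilon/2$. The expected cost is $O(\tau^{1+\varepsilon}\log^2n)\,\mathrm{OPT}=O(n^{2/3+\varepsilon})\,\mathrm{OPT}$.

Suppose more requests arrive, and fix an optimal solution $H$. Each source is the tail of an edge of $H$, and each sink is the head of one. So $k\le\mathrm{OPT}^2$, and hence $\mathrm{OPT}\ge\tau$.

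We serve the remaining requests at expected cost $O(\tau\log^2n)\,\mathrm{OPT}$. The algorithm may *give up*, which means buying all of $E$ and stopping. We will show that this has probability at most $2/n^2$, so it adds at most $2$ to the expected cost.

For a request $(s,t,d)$, put
$$U=\{v:\operatorname{dist}_G(s,v)+\operatorname{dist}_G(v,t)\le d\}.$$
Every path that serves the request lies in $U$. Call the request *thick* if $|U|>\tau$, and *thin* otherwise.

**Thick requests.** When request $\tau^2+1$ arrives, draw $\lceil4(n/\tau)\ln n\rceil$ independent uniform vertices. Buy a shortest-path in-tree and out-tree at each of them. Since $n^2/\tau\le\tau^2\le\tau\,\mathrm{OPT}$, this costs $O(\tau\log n)\,\mathrm{OPT}$.

A thick request is served if its set $U$ contains a drawn vertex. If it contains none, give up. This happens with probability at most $n^{-4}$ per request, and at most $n^{-2}$ overall.

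**Thin requests.** Let $\lambda=\lceil2\tau\ln n\rceil$. Maintain a set $F$ of bought edges, initially empty, and edge weights $y(e)$, initially $n^{-2}$. Write $y(C)=\sum_{e\in C}y(e)$. While $F$ does not serve the current thin request, repeat the following.

1. Let $\rho(v)\in[0,\infty]$ be the distance from $s$ to $v$ using only edges of $F$ inside $U$. Put
$$C=\{(u,v)\in E:\ u,v\in U,\ \ \rho(u)+\ell(u,v)<\rho(v)\}.$$
2. If $y(C)>3$, give up. Otherwise, for each $e\in C$ independently, add $e$ to $F$ with probability $\min\{1,\lambda y(e)\}$. Then double $y(e)$ for all $e\in C$.

The path in $H$ that serves the request contains an edge of $C$. Otherwise, summing $\rho(v)\le\rho(u)+\ell(u,v)$ along it would give $\rho(t)\le d$. So every completed iteration doubles the weight of an edge of $H$.

Weights never exceed $6$, so there are at most $\mathrm{OPT}\log_2(6n^2)$ completed iterations in total. Each buys at most $3\lambda$ edges in conditional expectation. The expected cost is therefore $O(\tau\log^2n)\,\mathrm{OPT}$, and the running time is polynomial.

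It remains to bound the probability of giving up on a thin request. The set $C$ is determined by $s$, $U$ and a shortest-path tree realizing $\rho$. These can be encoded as a list of $\tau$ (vertex, parent) pairs: start with $s$, pair parentless vertices with themselves, and pad by repetition. So $C$ always belongs to a fixed family of at most $n^{2\tau}\le e^\lambda$ sets.

Fix a set $A$ in this family, and consider
$$Z=\mathbf 1[A\cap F=\emptyset]\cdot \exp(\lambda y(A)).$$
Initially $Z\le e^\lambda$. Suppose an edge of $A$ with weight $z/\lambda$ is sampled and doubled. Then $Z$ is multiplied by $e^z$ with probability $\max\{0,1-z\}\le e^{-z}$, and otherwise it becomes zero. So $Z$ does not increase in conditional expectation. The number of iterations is bounded, so the final value of $Z$ has expectation at most $e^\lambda$.

By the triangle inequality, $C\cap F=\emptyset$ in Step 1. So if we give up with $C=A$, the final value of $Z$ exceeds $e^{3\lambda}$. By Markov's inequality, this has probability at most $e^{-2\lambda}$. Summing over $A$ gives at most $e^{-\lambda}\le n^{-2}$. $\blacksquare$

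## 6. Proof of Corollary 3

This is a standard scaling argument. Let $\kappa(e)$ be the edge costs, and let $\mathrm{OPT}$ now denote the optimal cost.

For each request, compute the least $\beta\ge0$ such that the edges of cost at most $\beta$ serve it. If $\beta=0$, serve it for free. Otherwise put it in class $M$, where $M$ is the integer power of two with $M/2<\beta\le M$. The optimum $\mathrm{OPT}_M$ of a nonempty class satisfies
$$M/2<\mathrm{OPT}_M\le\min\{\mathrm{OPT},\,n^2M\}.$$

For class $M$, delete all edges of cost greater than $n^2M$. The class optimum uses none of them. Replace every other edge $e$ by a directed path with $1+\lfloor n^2\kappa(e)/M\rfloor$ edges and the same total length. The new graph has $n^{O(1)}$ vertices. In it, the class can be served with at most
$$n^2+n^2\,\mathrm{OPT}_M/M\le3n^2\,\mathrm{OPT}_M/M$$
edges.

Run a separate copy of the algorithm of Theorem 1 for each class, and buy $e$ once its whole path has been bought. This serves the original requests, and costs at most $M/n^2$ per edge bought in the new graph. So class $M$ has expected cost $O(k^{1/2+\delta}\log^2n)\,\mathrm{OPT}_M$. Finally, summing over powers of two,
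$$\sum_M\mathrm{OPT}_M\le\sum_{M<2\,\mathrm{OPT}}\min\{\mathrm{OPT},\,n^2M\}=O(\log n)\,\mathrm{OPT}.\qquad\blacksquare$$

## References

1. E. Grigorescu, Y.-S. Lin, K. Quanrud. Online directed spanners and Steiner forests. APPROX 2021. arXiv:2103.04543.
2. C. Chekuri, G. Even, A. Gupta, D. Segev. Set connectivity problems in undirected graphs and the directed Steiner network problem. *ACM Trans. Algorithms* 7(2), 2011.
3. E. Chlamtáč, M. Dinitz, G. Kortsarz, B. Laekhanukit. Approximating spanners and directed Steiner forest: upper and lower bounds. *ACM Trans. Algorithms* 16(3), 2020.
4. D. Chakrabarty, A. Ene, R. Krishnaswamy, D. Panigrahi. Online buy-at-bulk network design. *SIAM J. Comput.* 47(4), 2018.
5. N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder, J. Naor. A general approach to online network optimization problems. *ACM Trans. Algorithms* 2(4), 2006.
6. E. Grigorescu, N. Kumar, Y.-S. Lin. Approximation algorithms for directed weighted spanners. APPROX 2023. arXiv:2307.02774.
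7. E. Grigorescu, N. Kumar, Y.-S. Lin. Directed buy-at-bulk spanners. arXiv:2404.05172, 2024.
8. M. Feldman, G. Kortsarz, Z. Nutov. Improved approximation algorithms for directed Steiner forest. *J. Comput. Syst. Sci.* 78(1), 2012.
9. G. Bodwin, T. Le. Improved online reachability preservers. arXiv:2410.20471, 2024.
10. G. Hoppenworth, Y. Long, S. Mahabadi, J. Tarnawski. Hardness of online directed Steiner network. arXiv:2609.22605, 2026.
11. M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha, M. Li. Approximation algorithms for directed Steiner problems. *J. Algorithms* 33(1), 1999.
12. J. D. Ullman, M. Yannakakis. High-probability parallel transitive-closure algorithms. *SIAM J. Comput.* 20(1), 1991.
13. N. Garg, G. Konjevod, R. Ravi. A polylogarithmic approximation algorithm for the group Steiner tree problem. *J. Algorithms* 37(1), 2000.
14. P. Berman, A. Bhattacharyya, K. Makarychev, S. Raskhodnikova, G. Yaroslavtsev. Approximation algorithms for spanner problems and directed Steiner forest. *Inform. and Comput.* 222, 2013.
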